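# Cramér's theorem without Cramér's condition: exact tails of self-normalized statistics in the whole moderate deviation range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tails of Student's statistic, Studentized $U$-statistics and Hotelling's statistic up to a factor $1+o(1)$ for all $x=o(\sqrt n)$, with no moment assumption beyond a finite variance. For Student's statistic the domain of attraction of the normal law suffices. In the scalar cases a third moment gives Cramér's relative error $O(x/\sqrt n)$. We also prove that, under a $p$-th moment with any $p>2$, the empirical likelihood ratio has asymptotically chi-square tails for $x=o(n^{1/2-1/p})$, and that this exponent is optimal among tests of a mean.

## 1. Introduction and results

Throughout, $X,X_1,\dots,X_n$ are i.i.d. with law $P$, and
$$x\ge1,\qquad b=x/\sqrt n .$$
We write $\bar\Phi=1-\Phi$, $\bar\chi_d(z)=\mathbb P(\chi^2_d\ge z)$, $Qf=\int f\,dQ$, and $H(Q|P)$ for relative entropy.

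Cramér's theorem [Pe, Ch. VIII] gives the tail of a standardized sum up to a factor $1+O(x/\sqrt n)$ for all $x=o(\sqrt n)$. It requires an exponential moment. Self-normalized statistics need far fewer moments, but only parts of Cramér's theorem have been recovered for them.

* **Student's statistic.** Shao [S97] found the logarithmic asymptotics. Under three moments the tail is asymptotically normal for $x=o(n^{1/6})$ [S99, JSW]; see [RW] for infinite variance. A skewness correction reaches $o(n^{1/4})$ under four moments [W, GSS]. A kurtosis correction reaches $o(n^{3/10})$ under five [SG]. For fixed $x/\sqrt n$, exact asymptotics are known under additional regularity hypotheses [JSZ, B].
* **Studentized $U$-statistics.** Shao and Zhou [SZ] proved normal tail asymptotics for $x=o(n^{1/2-1/p})$ under $p$ moments, $2<p\le3$.
* **Hotelling's statistic.** Chi-square tail asymptotics for $x=o(n^{1/6})$ were proved in [LS] under $3+\delta$ moments, and recently under three moments [JLWZ, LSSX].
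* **Empirical likelihood.** The chi-square limit is due to Owen [O]. Kitamura [K] studied logarithmic large deviations.

Between these zones and the scale $\sqrt n$, these results determine the tail at best up to an unbounded factor. We close this gap.

### 1.1 Student's statistic and Studentized U-statistics

Let $h$ be a symmetric kernel of degree $k\ge1$, and let $g(z)=\mathbb Eh(z,X_2,\dots,X_k)$. Assume
$$Pg=0,\qquad Pg^2=1,\qquad |h(z_1,\dots,z_k)|\le A\sum_{i=1}^k(1+|g(z_i)|).\tag{1}$$
The last condition is the kernel condition of [SZ], and it is automatic for $k=1$. Let $q_i$ be the average of $h$ over the $k$-subsets of the sample that contain $X_i$. Put
$$R_n=\frac{\sum q_i}{k(\sum q_i^2)^{1/2}}\qquad(0/0=0).$$
The jackknife Studentized $U$-statistic equals $\frac{n-k}{\sqrt{n(n-1)}}R_n(1-k^2R_n^2/n)^{-1/2}$, an increasing function of $R_n$. For $h(z)=z$ it is Student's statistic.

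For a law $Q$ with $Qg^2<\infty$, put
$$q_Q(z)=\int h(z,\cdot)\,dQ^{k-1},\qquad \mu(Q)=\frac1k\,Qq_Q,\qquad v(Q)=Qq_Q^2 .$$
Define
$$K(b)=\inf\{H(Q|P):\ Qg^2<\infty,\ \mu(Q)>b\sqrt{v(Q)}\},\qquad \varepsilon(b)=P[g^2\min(1,b|g|)].\tag{2}$$

**Theorem 1.** Assume (1). There is $c>0$ such that, whenever $\varepsilon(b)\le c$,
$$\mathbb P(R_n\ge x)=\bar\Phi\Big(\sqrt{2nK(b)}\Big)\big(1+O(\varepsilon(b))\big),\qquad K(b)=\tfrac12b^2\big(1+O(\varepsilon(b))\big).\tag{3}$$
The constant $c$ and the implied constants depend only on $k$ and $A$.

Since $\varepsilon(b)\to0$ as $b\to0$, this is an asymptotic equivalence for all $x=o(\sqrt n)$. If $P|g|^3<\infty$, the relative error is $O(x/\sqrt n)$. That order is optimal: for symmetric $\pm1$ observations, $K$ is continuous while the tail has jumps of that relative size. Replacing $K(b)$ by $b^2/2$ costs a factor $\exp O(x^2\varepsilon(b))$, which recovers the normal zone of [SZ].

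For $h(z)=z$, the definition of $K$ makes sense for every law on $\mathbb R$. For small $b$ we show that it is Shao's rate function, in the form
$$K(b)=\inf_{r>0}\sup_{t\ge0}\Big\{\tfrac12tb^2-\log\mathbb Ee^{t(rX-r^2X^2/2)}\Big\}.\tag{4}$$

**Theorem 2.** Let $h(z)=z$. Suppose that $X$ has mean zero and lies in the domain of attraction of the normal law. If $x_n=o(\sqrt n)$, then $\mathbb P(R_n\ge x)\sim\bar\Phi(\sqrt{2nK(b)})$ uniformly for $1\le x\le x_n$.

By [GGM], this hypothesis is exactly the condition for asymptotic normality of $R_n$.

### 1.2 Hotelling's statistic

Let $X\in\mathbb R^d$, with $d$ fixed, be *standardized*: it has mean zero and identity covariance. Put $\mathcal R_n^2=(\sum X_i)^\top(\sum X_iX_i^\top)^+(\sum X_i)$. Hotelling's $T^2$ equals $(n-1)\mathcal R_n^2/(n-\mathcal R_n^2)$. Let $K_\theta$ be the function $K$ of the scalar variable $\theta\cdot X$, and let $\sigma$ be the uniform probability measure on $S^{d-1}$.

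**Theorem 3.** If $x_n=o(\sqrt n)$, then uniformly for $1\le x\le x_n$,
$$\mathbb P(\mathcal R_n^2\ge x^2)\sim\int_{S^{d-1}}\bar\chi_d\big(2nK_\theta(b)\big)\,\sigma(d\theta).$$

### 1.3 The largest zone of universal calibration

Shao and Zhou ask for the largest zone in which a limit law has vanishing relative error. For Student's statistic, skewness ends this zone at $n^{1/6}$, however many moments exist. The empirical likelihood ratio has no such barrier. In its dual form it is
$$\ell_n=2\sup_{u\in\mathbb R^d}\sum\log(1+u\cdot X_i),\qquad\text{where }\log z=-\infty\text{ for }z\le0 .$$

**Theorem 4.** (a) Let $X\in\mathbb R^d$ be standardized. Its law and $x$ may depend on $n$. Suppose
$$\mathbb E[|X|^2\min(1,b|X|)]\to0,\qquad x^2\,\mathbb E[|X|^2;\,b|X|>1/6]\to0 .$$
Then $\mathbb P(\ell_n\ge x^2)\sim\bar\chi_d(x^2)$. In particular, for every $p>2$ this holds for $x=o(n^{1/2-1/p})$, uniformly over laws with $\mathbb E|X|^p\le M_p$. For bounded $X$ it holds for all $x=o(\sqrt n)$.

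(b) Let $p>2$, $M_p>\mathbb E|N(0,1)|^p$ and $0<\delta\le1$. Let $\mathcal P$ be the class of nondegenerate mean-zero laws on $\mathbb R$ with $\mathbb E|X|^p\le M_p(\mathbb EX^2)^{p/2}<\infty$. There is $c>0$ such that, for every test $\varphi:\mathbb R^n\to[0,1]$ and every $x\le\sqrt n$,
$$\sup_{P\in\mathcal P}\mathbb E_P\varphi\ \ge\ \tfrac12\exp\big(cx^pn^{1-p/2}\big)\ \mathbb E_{N(0,1)}\Big[\varphi;\ \Big|\sum X_i\Big|\ge\delta x\sqrt n\Big].$$

To interpret (b), consider any test for which a nonvanishing fraction of the rejections of Gaussian data occur when $|\sum X_i|\ge\delta x\sqrt n$. Some such requirement is needed to exclude tests that ignore the data, and empirical likelihood meets it (Section 6). Once $x/n^{1/2-1/p}\to\infty$, the rejection probability of such a test varies over $\mathcal P$ by an unbounded factor. So the exponent in (a) is optimal.

At the levels $\alpha/N$ used for $N$ simultaneous tests, (a) permits $\log N=o(n^{1-2/p})$. Normal calibration of Student's statistic permits only $\log N=o(n^{1/3})$ [FHY].

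### 1.4 The Cramér series and the bootstrap

**Corollary 5.** Let $h(z)=z$, let $X$ be standardized, and let $\mathbb E|X|^p<\infty$.

(a) If $p\ge3$, there are universal polynomials $c_l$ in $\mathbb EX^3,\dots,\mathbb EX^l$ such that, uniformly for $1\le x\le Cn^{1/2-1/p}$,
$$\mathbb P(R_n\ge x)\sim\bar\Phi(x)\exp\Big(-\sum_{3\le l\le p}c_l\,x^ln^{1-l/2}\Big).$$

(b) Let $R_n^*$ be computed from a bootstrap resample of the centered data. If $2<p\le6$ and $x_n=o(n^{1/2-1/p})$, then
$$\sup_{1\le x\le x_n}\Big|\frac{\mathbb P^*(R_n^*\ge x)}{\mathbb P(R_n\ge x)}-1\Big|\to0\quad\text{in probability.}$$

The coefficients $c_3=\mathbb EX^3/3$ and $c_4=\mathbb EX^4/12$ are those of [W, SG]. With six moments, (b) reaches $o(n^{1/3})$, a zone familiar from bootstrap theory under exponential moments [Ha].

All our results concern i.i.d. data in fixed dimension. We claim no rate in Theorems 2, 3 and 4(a).

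### 1.5 Method

We use the linearization and change of measure of [S97, JSW, SZ]. The linearization contains a free scale parameter, which [SG] adjust to first order. We choose it at the exact saddle point, which for $U$-statistics is the solution of a fixed point equation. Under the resulting measure the squared denominator is centered at the point of tangency. The nonlinear terms then stay small however large $x^3/\sqrt n$ is. We remove them by sample splitting, a device also used in [BG].

In several dimensions we compute the mean volume of an excursion set, in the spirit of [Al], and recover the tail by Abel inversion. Abel inversion was used for Hotelling's statistic in [JLWZ].

**Conventions.** Constants depend only on fixed parameters such as $k,A,d$, and $\varepsilon$ is always sufficiently small in terms of these. The symbols $\mathbb Q$ and $\mathbb E_Q$ refer to i.i.d. sampling from $Q$.

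## 2. Three lemmas

### 2.1 Tilts

Call $Q$ a *tilt* if $dQ/dP=\exp(tw+J/n)$, where
$$Qw=0,\quad Qw^2=b^2(1+O(\varepsilon)),\quad Q|w|^3=O(\varepsilon b^2),\quad t=1+O(\varepsilon),\quad J=x^2(\tfrac12+O(\varepsilon)).\tag{5}$$
Then $J=nH(Q|P)$. Lyapunov's inequality gives $b\le C\varepsilon$, so $n\ge b^{-2}$ is large. Put $W=\sum w(X_i)$ and $\Psi=\bar\Phi(\sqrt{2J})\asymp e^{-J}/x$. For every event $E$,
$$\mathbb P(E)=e^{-J}\,\mathbb E_Q[e^{-tW};E].\tag{6}$$
Let $W'$ be a sum of at least $cn$ of the terms $w(X_i)$. Its Berry–Esseen error under $Q$ is $O(\varepsilon/x)$. Hence, for $L\ge0$,
$$\sup_z\mathbb Q(z\le W'\le z+L)\le C(L+\varepsilon)/x.\tag{7}$$

**Lemma 6.** Let $Q$ be a tilt.

(a) $\mathbb P(W\ge0)=\Psi\,(1+O(\varepsilon))$.

(b) Suppose $\Gamma\ge0$ does not depend on some fixed set of at least $cn$ observations. Then
$$\mathbb P(0\le W\le\Gamma)\le C\Psi(\varepsilon+\mathbb E_Q\Gamma),\qquad \mathbb P(-\Gamma\le W\le0)\le C\Psi(\varepsilon+\mathbb E_Q\Gamma e^{2\Gamma}).$$

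(c) Let $Z=\sum\zeta(X_i)$, where $Q\zeta=0$ and $Q[\zeta^2e^{\gamma|\zeta|}]\le C\varepsilon b^2$ for a fixed $\gamma\in(0,1]$. Put $\Lambda=\min(4Z^2/x^2,\ \gamma|Z|/8)$. Then $\mathbb P(-\Lambda\le W\le0)\le C\varepsilon\Psi$.

*Proof.* (a) Put $\psi(z)=e^{z^2/2}\bar\Phi(z)$. The function $e^{-tz}1_{z\ge0}$ has total variation 2. By (6) and the Berry–Esseen theorem,
$$e^J\,\mathbb P(W\ge0)=\psi\big(t\sqrt{nQw^2}\big)+O(\varepsilon/x).$$
Both $t\sqrt{nQw^2}$ and $\sqrt{2J}$ equal $x(1+O(\varepsilon))$. The claim follows because $\psi(z)\asymp1/z$ and $|\psi'(z)|\le C/z^2$ for $z\ge1/2$.

(b) In (6), condition on the observations that determine $\Gamma$, and apply (7) to the others. On the two events, $e^{-tW}$ is at most $1$ and $e^{2\Gamma}$, respectively.

(c) Write $Z=Z_1+Z_2$ according to the two halves of the sample. Then $\Lambda\le\max(\Gamma_1,\Gamma_2)$, where $\Gamma_\nu=\min(16Z_\nu^2/x^2,\gamma|Z_\nu|/4)$. We have $\mathbb E_Q\Gamma_\nu\le C\varepsilon$.

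For $y\ge1$, the event $\Gamma_\nu\ge y$ means $|Z_\nu|\ge z:=\max(x\sqrt y/4,\,4y/\gamma)$. Take $\lambda=4y/z$, so that $\lambda\le\gamma$ and $\lambda^2x^2\le256y$. Since $\mathbb E_Q\cosh\lambda Z_\nu\le e^{C\varepsilon\lambda^2x^2}$,
$$\mathbb Q(\Gamma_\nu\ge y)\le\frac{e^{C\varepsilon y}-1}{\cosh4y-1}\le C\varepsilon e^{-3y}.$$
Thus $\mathbb E_Q\Gamma_\nu e^{2\Gamma_\nu}\le C\varepsilon$, and (b) applies. ∎

### 2.2 The saddle point

Call $\rho\in C^2(\mathbb R)$ *admissible* if $\rho(0)=0$, $\rho'(0)=1$, $\rho''(0)=-1$, $\rho''$ is Lipschitz, and $1/\kappa\le-\rho''\le\kappa$ for some $\kappa$. The main example is $\rho_0(z)=z-z^2/2$.

Let $Y\in\mathbb R^d$ be a function of $X$, and write $\bar Y=Y1_{|Y|\le1}$. In Sections 2.2 and 2.3 we assume
$$|\mathbb E\bar Y|+\|\mathbb E\bar Y\bar Y^\top-b^2I\|+\mathbb E(|Y|^3\wedge1)\le\varepsilon b^2.\tag{8}$$
Again $b\le C\varepsilon$. If $X$ is standardized, then $Y=bX$ satisfies (8) with $\varepsilon=3\mathbb E[|X|^2\min(1,b|X|)]$.

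Condition (8) has two direct consequences. First, for a bounded vector $\alpha$ and a bounded matrix $B$,
$$f(y)=f(0)+\alpha\cdot\bar y+\bar y^\top B\bar y+O(|y|^3\wedge1)\ \Longrightarrow\ \mathbb Ef(Y)=f(0)+b^2(\operatorname{tr}B+O(\varepsilon)).\tag{9}$$
Second, call $Q$ *regular* if $dQ/dP=1+O(b+|Y|\wedge1)$. Every regular $Q$ satisfies
$$\|Q\bar Y\bar Y^\top-b^2I\|+Q(|Y|^3\wedge1)\le C\varepsilon b^2.\tag{10}$$

For admissible $\rho$ and a unit vector $\theta$, define
$$F(u)=\sum\rho(u\cdot Y_i),\qquad G(t,r)=\frac t2-b^{-2}\log\mathbb Ee^{t\rho(r\theta\cdot Y)},$$
$$j(r\theta)=\sup_{t\ge0}G(t,r),\qquad j_*(\theta)=\inf_{r>0}j(r\theta).$$
The Gaussian counterpart of $G$, its maximizer in $t$, and its maximum are
$$G_0=\frac t2-\frac{(t^2-t)r^2}2,\qquad t_0(r)=\frac{1+r^2}{2r^2},\qquad j_0(r)=\frac12+\frac{(r-1/r)^2}8 .$$
Note that $j_0''\ge1/4$ and $j_0''(1)=1$.

**Lemma 7.** The following hold uniformly in $\theta$. For $r\in[1/2,3]$, the supremum is attained at $t(r\theta)=t_0(r)+O(\varepsilon)\in[1/2,3]$, which is continuous in $r$. We have $j(r\theta)=j_0(r)+O(\varepsilon)$ in $C^2[1/2,3]$. The infimum is attained at some $r_*=1+O(\varepsilon)$. With $t_*=t(r_*\theta)$, we have $\nabla G(t_*,r_*)=0$.

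*Proof.* Let $(t,r)\in[1/2,3]^2$. The function $e^{t\rho(rz)}$ and its $(t,r)$-derivatives of order at most two are bounded in $z$. For $|z|\le1$ they differ by $O(|z|^3)$ from the corresponding derivatives of $1+trz+(t^2-t)r^2z^2/2$. By (9), $G=G_0+O(\varepsilon)$ in $C^2([1/2,3]^2)$.

The function $G$ is concave in $t$, and $G_{tt}=-r^2+O(\varepsilon)$. The implicit function theorem gives $t(r\theta)$, together with $j'=G_r$ and $j''=G_{rr}-G_{rt}^2/G_{tt}$. This proves every claim with $r$ restricted to $[1/2,3]$, where the minimum is $1/2+O(\varepsilon)$.

For $r<1/2$, (9) gives $j(r\theta)\ge G(2,r)=1-r^2+O(\varepsilon)>2/3$. For $r>3$, concavity gives $\rho(rz)\le(r/3)\rho(3z)$. Taking $t=3/(2r)$ then yields
$$j(r\theta)\ge-b^{-2}\log\mathbb Ee^{\rho(3\theta\cdot Y)/2}=9/8+O(\varepsilon).\qquad∎$$

For $1/2\le|u|\le3$, put $w=\rho(u\cdot Y)-b^2/2$ and define a regular law $Q_u$ by $dQ_u/dP=\exp(t(u)w+b^2j(u))$. The values of $G_t$ and $G_{tt}$, and the bound $|\rho(z)|^3e^{t\rho(z)}\le C(|z|^3\wedge1)$, give
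$$Q_uw=0,\qquad Q_uw^2=b^2(|u|^2+O(\varepsilon)),\qquad Q_u|w|^3=O(\varepsilon b^2).\tag{11}$$
So (6) and (7) hold for $Q_u$, with $J=x^2j(u)$. The law $Q_{r_*\theta}$ is a tilt.

### 2.3 Localization

**Lemma 8.** Fix $\eta\in(0,1/2]$ and put $c_1=\eta^2/100$. Let $\mathcal L$ be the event that $F(u)\ge(\frac12-c_1)x^2$ for some $u$ with $\big||u|-1\big|\ge\eta$. Then:

(a) $\mathbb E\exp\big(\frac12\max_{|u|=3}F(u)\big)\le Ce^{-x^2}$.

(b) $\mathbb P(\mathcal L)\le Ce^{-(1/2+c_1)x^2}$.

(c) If $d=1$, then $\mathbb P\big(\mathcal L,\ |\sum Y_i^2-x^2|\ge\eta x^2\big)\le C\varepsilon e^{-(1/2+c_1)x^2}$.

*Proof.* Fix a small $\delta>0$. For $|u|\le3$ and $e\in\{\pm\delta\}^d$, put
$$f_{u,e}(y)=\rho(u\cdot y)+(e\cdot y)\rho'(u\cdot y)\ \text{ if }|y|\le1,\qquad f_{u,e}(y)=\sup\rho\ \text{ otherwise}.$$
By concavity, $F\le\max_e\sum_if_{u,e}(Y_i)$ on the cube $u+[-\delta,\delta]^d$. By (9), for $0\le t\le3$,
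$$\log\mathbb Ee^{tf_{u,e}(Y)}=b^2\big((t^2-t)|u|^2/2+O(\delta+\varepsilon)\big).$$
Cover the sphere $|u|=3$ by finitely many cubes centered on it, and take $t=1/2$. The main term is $-9b^2/8$, which gives (a).

Since $F$ is concave and $F(0)=0$, on $\mathcal L$ one of two things happens. Either $\max_{|u|=3}F\ge0$, or $F\ge(\frac12-c_1)x^2$ somewhere in $\{|u|\le3,\ ||u|-1|\ge\eta\}$. Cover this last set by finitely many cubes centered in it. For the center $u$, take $t=t_0(\max(|u|,1/2))\le5/2$. Then $G_0(t,|u|)\ge\frac12+\eta^2/8$.

For each of the finitely many pairs $(f,t)$ used in the two coverings, change measure to the regular law with density proportional to $e^{tf}$. Call these laws $Q_\nu$. For small $\delta$ and $\varepsilon$, every event $E$ satisfies
$$\mathbb P(\mathcal L\cap E)\le e^{-(1/2+2c_1)x^2}\sum_\nu\mathbb Q_\nu(E).$$
This proves (b).

For (c), use (10). Under $\mathbb Q_\nu$, some $|Y_i|$ exceeds 1 with probability $O(\varepsilon x^2)$. The sum $\sum\bar Y_i^2$ has mean $x^2(1+O(\varepsilon))$ and variance $O(\varepsilon x^2)$. Hence $\mathbb Q_\nu(|\sum Y_i^2-x^2|\ge\eta x^2)\le C\varepsilon x^2\le C\varepsilon e^{c_1x^2}$. ∎

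## 3. Student's statistic

For $S\in\mathbb R$ and $V\ge0$,
$$S-\frac{V^2}2-\frac{x^2}2=(S-xV)-\Delta,\qquad \Delta=\frac{(V-x)^2}2\le\frac{(V^2-x^2)^2}{2x^2}.\tag{12}$$

**Proposition 9.** Let $d=1$ and $\rho=\rho_0$, and assume (8). For $R_n=\sum Y_i/(\sum Y_i^2)^{1/2}$ we have $K(b)=b^2j_*(1)$, and (3) holds with $\varepsilon$ in place of $\varepsilon(b)$.

*Proof.* Use the tilt $Q=Q_{r_*}$. Put $S=r_*\sum Y_i$ and $V^2=r_*^2\sum Y_i^2$. Then $W$ is the left side of (12), so
$$\{W\ge0\}\subset\{R_n\ge x\}\subset\{W\ge-\Delta\}.$$
The equations $G_t=G_r=0$ read $Q(r_*Y-r_*^2Y^2/2)=b^2/2$ and $Q(r_*Y-r_*^2Y^2)=0$. Therefore $\zeta=r_*^2Y^2-b^2$ has $Q$-mean exactly zero. It satisfies the hypothesis of Lemma 6(c) with $\gamma=1/4$, and $Z=V^2-x^2$.

If $|Z|\le x^2/16$, then $\Delta\le\Lambda$. So this part of $\{R_n\ge x,\ W<0\}$ has probability $O(\varepsilon\Psi)$.

Suppose instead that $|Z|>x^2/16$ and $R_n\ge x$. Then $|\sum Y_i^2-x^2|\ge x^2/20$. The point $u=x/(\sum Y_i^2)^{1/2}$ satisfies $|u-1|\ge1/50$ and $F(u)=xR_n-x^2/2\ge x^2/2$. By Lemma 8(c), this case also has probability $O(\varepsilon\Psi)$. Lemma 6(a) now gives $\mathbb P(R_n\ge x)=\Psi(1+O(\varepsilon))$, with $J=x^2j_*(1)$.

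It remains to identify $K$. Let $Q'$ be feasible in (2), and put $r=b/\sqrt{Q'Y^2}$. Then $Q'\rho_0(rY)>b^2/2$. The inequality $H(Q'|P)\ge Q'f-\log Pe^f$ gives $H(Q'|P)\ge b^2j(r)\ge b^2j_*(1)$.

Conversely, for $t>t_*$ the law with density proportional to $e^{t\rho_0(r_*Y)}$ gives $\rho_0(r_*Y)$ a mean above $b^2/2$, so it is feasible. Its entropy tends to $b^2j_*(1)$ as $t\downarrow t_*$. ∎

Taking $Y=bg(X)$ proves Theorem 1 for $k=1$.

For Theorem 2, choose $a_N$ with $a_N^{-1}\sum_{i\le N}X_i\Rightarrow N(0,1)$. Put $N=\lfloor b^{-2}\rfloor$ and $Y=X/a_N$. As $b\to0$, the normal convergence criterion [Pe, Ch. IV] gives
$$N\mathbb E\bar Y\to0,\qquad N\mathbb E\bar Y^2\to1,\qquad N\,\mathbb P(|Y|>\delta)\to0\ \text{ for every }\delta>0 .$$
So (8) holds with $\varepsilon\to0$. Since $R_n$ and $K$ are scale invariant, Theorem 2 follows. In both cases, $K(b)=b^2j_*(1)$ is formula (4).

## 4. Studentized U-statistics

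We prove Theorem 1 for $k\ge2$. Put $\varepsilon=\varepsilon(b)$ and
$$\omega=1+|g|,\qquad s=b\omega,\qquad m=s\wedge1,\qquad\Omega=s+s^2,\qquad\bar\omega^2=n^{-1}\sum\omega(X_i)^2 .$$
Since $b\le C\varepsilon$, we have $P[\omega^2m]\le C\varepsilon$.

### 4.1 Construction of the tilt

The first variations of $\mu$ and $v$ at $Q$ are $q_Q$ and
$$\dot v_Q(z)=q_Q(z)^2+2(k-1)\int q_Q(z_2)\,h(z,z_2,\dots,z_k)\,dQ^{k-1}.$$
Put $\|Q-Q'\|=\int\omega^2\,d|Q-Q'|$. Let $\mathcal B$ be the complete metric space of laws with $\|Q-P\|\le c_0$, where $c_0$ is a small constant. By (1), on $\mathcal B$,
$$|q_Q-q_{Q'}|\le C\omega\|Q-Q'\|,\qquad|\dot v_Q-\dot v_{Q'}|\le C\omega^2\|Q-Q'\|.$$
Also $q_P=g$ and $|\dot v_P-g^2|\le C\omega$.

For $(t,r)\in[\frac12,2]\times[\frac34,\frac54]$, define
$$\phi_Q=rb\,q_Q-\tfrac12r^2b^2\dot v_Q,\qquad f_Q=e^{t\phi_Q}/Pe^{t\phi_Q}.$$
For small $c_0$ we have $|\phi_Q|\le C\Omega$ and $\phi_Q\le C-cs^2$. Using $Pm\le Cb\le Cm$ for the normalizing constants, we get
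$$f_Q\le Ce^{-cs^2},\qquad|f_Q-1|\le Cm,\qquad|f_Q-f_{Q'}|\le Cm\|Q-Q'\|.$$
Thus $Q\mapsto f_QP$ maps $\mathcal B$ into itself with Lipschitz constant $O(\varepsilon)$. Its fixed point $Q=fP$ is continuous in $(t,r)$ and satisfies $\|Q-P\|\le C\varepsilon$. Write $\phi=\phi_Q$.

We also have $\int\omega\,d|Q-P|\le Cb$. Hence $|q_Q-g|\le Cb\omega$, and expanding $Q^k$ about $P^k$ gives $\mu(Q)=Qg+O(b^2)$. It follows that
$$\phi=rbg+O(s^2),\quad f-1=trbg+O(sm),\quad\mu(Q)=b(tr+O(\varepsilon)),\quad v(Q)=1+O(\varepsilon).\tag{13}$$
The continuous map
$$(t,r)\mapsto\big(t+r^{-2}(1-r\mu(Q)/b),\ v(Q)^{-1/2}\big)=(r^{-2},1)+O(\varepsilon)$$
sends the rectangle into itself. Fix a fixed point, which exists by Brouwer's theorem. Then $t,r=1+O(\varepsilon)$ and, with $\beta=rb$,
$$\beta\mu(Q)=\beta^2v(Q)=b^2.\tag{14}$$

Since $Qq_Q=k\mu(Q)$ and $Q\dot v_Q=(2k-1)v(Q)$, we get $Q\phi=b^2/2$. Put $w=\phi-b^2/2$. By (13) and $f\le Ce^{-cs^2}$, both $\phi^2f$ and $(f-1)^2$ equal $b^2g^2+O(s^2(\varepsilon+m))$. Both $|\phi|^3f$ and $|f-1|^3$ are $O(s^2m)$. Since $H(Q|P)=P[\frac12(f-1)^2+O(|f-1|^3)]$, all of (5) holds. So $Q$ is a tilt.

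The function $\zeta=\beta^2(\dot v_Q-Q\dot v_Q)$ is $O(s^2)$, so it satisfies the hypothesis of Lemma 6(c) for a small fixed $\gamma$. Finally, $\Omega^if\le Cs^2(1+s)^{2i}e^{-cs^2}$ gives
$$Q\Omega^i\le(Ci)^i\,b^2\qquad(i\ge2).\tag{15}$$

### 4.2 Two moment inequalities

A kernel is *canonical* for a law if it integrates to zero in each argument. For a set $B$ of indices, write $X_B=(X_i)_{i\in B}$. We use the Hoeffding decomposition and two other standard facts [dG, Ch. 3].

* *Decoupling.* The $L^p$ norm of a sum of kernels over distinct $l$-tuples is at most $C_l$ times that of the same sum with an independent copy of the sample in each argument.
* *Bonami's inequality.* For $p\ge2$, a Rademacher chaos of degree $l$ has $L^p$ norm at most $p^{l/2}$ times its $L^2$ norm.

**Lemma 10.** Let $\psi$ be a symmetric kernel of degree $l\le2k-1$. Let $\Sigma=\sum_B\psi(X_B)$, where the sum runs over any family of $l$-subsets of $\{1,\dots,n\}$.

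(a) Suppose $\psi$ is $Q$-canonical and $|\psi|\le\sum_i\Omega(z_i)$. Then $\|\Sigma\|_{L^p(\mathbb Q)}\le C_L\,b\,(pn)^{l/2}$ for even $p\le Lx^2$.

(b) Suppose $\psi$ is $P$-canonical and $|\psi|\le\sum_i\chi(z_i)$, with $0<\chi\in L^2(P)$. Put $\bar\chi^2=n^{-1}\sum\chi(X_i)^2$. Then $\|\Sigma/(\bar\chi^2+P\chi^2)^{1/2}\|_{L^p(\mathbb P)}\le C(pn)^{l/2}$ for $p\ge2$.

*Proof.* (a) We may decouple. We show by induction on $l$ that a canonical kernel bounded by $\tau+\sum\Omega(z_i)$, with $\tau\ge b$, gives norm at most $C\tau(pn)^{l/2}$. The case $l=0$ is trivial.

Group the terms by their first index, so that $\Sigma=\sum_i\Sigma_i(X_i^{(1)})$. By induction, $\|\Sigma_i(z)\|_p\le D(\tau+\Omega(z))$ for fixed $z$, where $D=C(pn)^{(l-1)/2}$. Expand $\Sigma^p$. Monomials in which some $\Sigma_i$ occurs exactly once have mean zero. Bound the others by Hölder's inequality, conditionally on the first copy of the sample. For every $\lambda>0$ this gives
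$$\mathbb E_Q\Sigma^p\le D^p\,p!\,\lambda^{-p}\Big(1+\sum_{i\ge2}\frac{\lambda^i}{i!}Q(\tau+\Omega)^i\Big)^n .$$
Take $\lambda=c\sqrt{p/n}/\tau\le c\sqrt L$, with $c=c(L)$ small. By (15), the series is at most $C\lambda^2\tau^2\le p/n$. Hence $\|\Sigma\|_p\le eDp/\lambda\le CD\tau\sqrt{pn}$.

(b) We symmetrize, in the spirit of [Pa]. Let $X'$ be an independent sample, and put
$$\Sigma^*=\sum_Ba_B,\qquad a_B=\int\psi\ d\bigotimes_{i\in B}(\delta_{X_i}-\delta_{X_i'}).$$
Then $\mathbb E[\Sigma^*|X]=\Sigma$ and $\sum a_B^2\le Cn^l(\bar\chi^2+\bar\chi'^2)$. Swapping $X_i$ with $X_i'$ changes the sign of every $a_B$ with $i\in B$, and preserves $\bar\chi^2+\bar\chi'^2$. Applying Bonami's inequality to random swaps shows that $\Theta=\Sigma^*/(\bar\chi^2+\bar\chi'^2)^{1/2}$ has $\|\Theta\|_p\le C(pn)^{l/2}$. By Cauchy–Schwarz, $\Sigma^2\le(\bar\chi^2+P\chi^2)\,\mathbb E[\Theta^2|X]$. Jensen's inequality finishes the proof. ∎

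### 4.3 Localization

Put $S=\beta\sum q_i/k$ and $V^2=\beta^2\sum q_i^2$, so that $R_n=S/V$. Let $\eta=\gamma/16$. We claim that, for a large constant $L$, the event $\mathcal G=\{|V^2-x^2|\le\eta x^2,\ W\ge-Lx^2\}$ satisfies
$$\mathbb P(R_n\ge x,\ \mathcal G^c)\le C\varepsilon\Psi.\tag{16}$$

The average $n^{-1}\sum q_i$ is the $U$-statistic with kernel $h$. Given $X_i$, the variable $q_i$ is a $U$-statistic with mean $g(X_i)$. Apply Lemma 10(b) to their Hoeffding decompositions under $P$, with $\chi=C\omega$ and $\chi=C(\omega(X_i)+\omega)$ respectively. For $2\le p\le n$,
$$\Big\|\frac{\sum q_i/k-\sum g(X_i)}{\bar\omega}\Big\|_p\le Cp,\qquad\Big\|\frac{q_i-g(X_i)}{\omega(X_i)+\bar\omega}\Big\|_p\le C\sqrt{p/n}.$$
Fix a small $\tau>0$. By Markov's inequality, the first ratio is at most $\tau x\sqrt n$ in absolute value, and all $n$ ratios of the second kind are at most $\tau$, except with probability
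$$e^{-c\tau x\sqrt n}+ne^{-c\tau^2n}\le Cb\,e^{-x^2}.$$

Put $Y=bg(X)$, $S_0=\sum Y_i$ and $V_0^2=\sum Y_i^2$. Chernoff's bound with $e^{-z}\le1-z+z^2/2$, applied to $\sum\bar Y_i^2$, gives $\mathbb P(V_0<x/2)\le e^{-cx^2/\varepsilon}$. Also $x\bar\omega\le x+V_0$. So outside an event of probability $O(\varepsilon\Psi)$,
$$V_0\ge x/2,\qquad|V/r-V_0|\le6\tau V_0,\qquad|S/r-S_0|\le3\tau xV_0 .$$

If in addition $R_n\ge x$, then $S_0\ge(1-9\tau)xV_0$. With $\rho=\rho_0$, this gives $F(x/V_0)\ge(\frac12-9\tau)x^2$. Apply Lemma 8(c) with $\eta/8$ in place of $\eta$, and with $\tau\le c_1/9$. Outside a further event of probability $O(\varepsilon\Psi)$, it gives $|V_0^2-x^2|\le\eta x^2/2$. Then $|V^2-x^2|\le\eta x^2$, and by (13),
$$W\ge rS_0-Cx^2\bar\omega^2-x^2/2\ge-Lx^2 .$$
This proves (16).

### 4.4 The main estimate

The quantity $n^{-1}\sum q_i^2$ is an average of products $h(X_i,X_B)h(X_i,X_{B'})$. All but a fraction $O(1/n)$ of them have $B\cap B'=\emptyset$. By (1), it therefore differs by $O(\bar\omega^2/n)$ from a $U$-statistic of degree $2k-1$. Under $Q$, that $U$-statistic has mean $v(Q)$ and linear term $n^{-1}\sum(\dot v_Q(X_i)-Q\dot v_Q)$.

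The Hoeffding decompositions under $Q$, together with (14), give
$$S-\frac{V^2}2-\frac{x^2}2=W+D_1,\qquad V^2-x^2=Z+D_2,\qquad Z=\sum\zeta(X_i).$$
Each of $D_1,D_2$ is a sum of boundedly many terms of two kinds:

* a term bounded by $Cb^2\bar\omega^2\le Cn^{-1}\sum\Omega(X_i)$;
* terms $n^{1-l}\sum_{|B|=l}\psi(X_B)$, where $2\le l\le2k-1$, $\psi$ is $Q$-canonical, and $|\psi|\le C\sum\Omega(z_i)$.

Divide the sample into $2k$ nearly equal blocks. Every index set above misses a block, so we can group the summands by the first block they miss. By Lemma 10(a) and $Q\Omega\le Cb$, there are boundedly many variables $\Gamma_\nu\ge0$, each omitting a block, such that
$$|D_1|+|D_2|\le\max_\nu\Gamma_\nu,\qquad\|\Gamma_\nu\|_{L^p(\mathbb Q)}\le Cbp\quad\text{for even }p\le4Lx^2.\tag{17}$$

If $W\ge0$ and $R_n<x$, then (12) gives $0\le W\le\max\Gamma_\nu$. By Lemma 6(b), this has probability $O(\varepsilon\Psi)$.

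Now suppose that $W<0$, $R_n\ge x$ and $\mathcal G$ holds. Then $-W\le|D_1|+\Delta$, and
$$\Delta\le(Z+D_2)^2/(2x^2)\le\eta|Z+D_2|/2 .$$
If $|Z|\le|D_2|$, then $\Delta\le|D_2|$. Otherwise $\Delta\le\min(2Z^2/x^2,\eta|Z|)=\Lambda/2$. Hence either $-W\le\Lambda$, or $-W\le\Gamma_\nu':=\min(2\Gamma_\nu,Lx^2)$ for some $\nu$.

For $1\le y\le Lx^2$, (17) with $p=2\lceil y\rceil$ gives $\mathbb Q(\Gamma_\nu'\ge y)\le(Cb)^{2y}\le Cbe^{-3y}$. Also $\mathbb E_Q\Gamma'_\nu\le Cb$. So $\mathbb E_Q\Gamma_\nu'e^{2\Gamma_\nu'}\le Cb$. By Lemma 6(b) and (c), this case too has probability $O(\varepsilon\Psi)$.

With (16) and Lemma 6(a), we have proved
$$\mathbb P(R_n\ge x)=\bar\Phi\big(\sqrt{2nH(Q|P)}\big)(1+O(\varepsilon)).\tag{18}$$

### 4.5 Identification of the exponent

The law $Q$ depends on $(n,x)$ only through $b$. Fix $b$ and let $n\to\infty$. By (18), the events $E_n=\{R_n\ge b\sqrt n\}$ satisfy $n^{-1}\log\mathbb P(E_n)\to-H(Q|P)$.

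If $Q'$ is feasible in (2), the law of large numbers for $U$-statistics gives $\mathbb Q'(E_n)\to1$. The entropy inequality $-\mathbb Q'(E_n)\log\mathbb P(E_n)\le nH(Q'|P)+\log2$ then yields $H(Q|P)\le H(Q'|P)$.

Conversely, let $Q^\lambda=(1+\lambda(\operatorname{sgn}w-Q\operatorname{sgn}w))\,Q$. At $\lambda=0$, the function $\beta\mu(Q^\lambda)-\beta^2v(Q^\lambda)/2$ has value $b^2/2$ and derivative $Q|w|>0$. So for small $\lambda>0$ we have $\beta\mu>(b^2+\beta^2v)/2\ge\beta b\sqrt v$ at $Q^\lambda$, and $Q^\lambda$ is feasible. Its entropy tends to $H(Q|P)$ as $\lambda\downarrow0$.

Thus $K(b)=H(Q|P)$. By (18) and (5), Theorem 1 follows. ∎

## 5. Maxima of concave fields, and Theorem 3

**Proposition 11.** Let $\rho$ be admissible. Consider a sequence along which $x\to\infty$, (8) holds with $\varepsilon\to0$, and $\mathbb E[|Y|^2;|Y|>1]\le\varepsilon b^2$. Put $a=x^2/2$ and $M=\max_uF(u)$. Then
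$$\mathbb P(M\ge a)\sim\Pi:=\frac{a^{d/2-1}}{\Gamma(d/2)}\int e^{-x^2j_*(\theta)}\sigma(d\theta).$$
Moreover, $\mathbb P(M\ge a,\ |\sum Y_i|\le x^2/2)=o(\Pi)$.

*Proof.* The maximum is attained at some $\hat u$, because $F$ tends to $-\infty$ on the span of the $Y_i$ and is constant in the orthogonal directions. Let $\mathcal A=\{1/2\le|u|\le2\}$, let $v_d$ be the volume of the unit ball, and put
$$N(z)=\frac{x^d}{2^{d/2}v_d}\operatorname{vol}\{u\in\mathcal A:F(u)\ge a+z\}.$$

*Step 1: the mean volume.* Let $u\in\mathcal A$ and $t=t(u)$. By (6), (11) and the Berry–Esseen theorem, for fixed $z$ and uniformly in $u$,
$$\mathbb P(F(u)\ge a+z)=\frac{e^{-x^2j(u)-tz}}{\sqrt{2\pi}\,t|u|x}\,(1+o(1)).$$
For all $z\ge0$, the same probability is at most $Ce^{-x^2j(u)-z/2}/x$.

By Lemma 7, $j(r\theta)$ is uniformly convex in $r$. Its minimizer tends to 1, and its second derivative converges uniformly to $j_0''$. Laplace's method in $r$ therefore contributes the factor $\sqrt{2\pi}\,x^{-1}e^{-x^2j_*(\theta)}(1+o(1))$, uniformly in $\theta$. Hence
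$$x^{d-1}\!\int_{\mathcal A}e^{-x^2j(u)}du\le C\Pi,\qquad\frac{\mathbb EN(z)}\Pi\to\Gamma(\tfrac d2+1)e^{-z},\qquad\frac{\mathbb EN(z)}\Pi\le Ce^{-z/2}\ \ (z\ge0).\tag{19}$$

*Step 2: irregular Hessians.* Put
$$\mathbf V=x^{-2}\sum Y_iY_i^\top,\qquad D=\|\mathbf V-I\|+x^{-2}\sum(|Y_i|^3\wedge|Y_i|^2),\qquad\delta=\varepsilon^{1/4}.$$
For $|u|\le2$ we have $\|x^{-2}\nabla^2F(u)+I\|\le CD$.

Let $D'$ and $D''$ be the analogues of $D$ for the two halves of the sample, with $I$ multiplied by the fraction of the sample used. Then $D\le D'+D''$. By (10) and the assumption on $\mathbb E[|Y|^2;|Y|>1]$, each has $Q_u$-mean $O(\sqrt\varepsilon)$. Condition on one half and apply (7) to the other. For every unit interval $\mathcal I$, with $W=F(u)-a$,
$$\mathbb Q_u(D>\delta,\ W\in\mathcal I)\le C\delta/x .$$
The Cauchy–Binet formula and Hadamard's inequality give
$$\det(I+\mathbf V)\le\sum_{|B|\le d}\ \prod_{i\in B}|Y_i|^2/x^2 .$$
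In each term, condition on $Y_B$ and apply (7). Since $nQ_u|Y|^2\le Cx^2$, we get $\mathbb E_{Q_u}[\det(I+\mathbf V);W\in\mathcal I]\le C/x$.

Combine the two bounds by Cauchy–Schwarz, sum over unit intervals with the weight $e^{-tW}$, and integrate over $u\in\mathcal A$. By (19), for fixed $z$,
$$\mathbb E\big[N(z)\det(I+\mathbf V)^{1/2};\ D>\delta\big]\le C_z\sqrt\delta\,\Pi=o(\Pi).\tag{20}$$

*Step 3: volume and height.* Take $\mathcal L$ from Lemma 8 with $\eta=1/2$. Since $\Pi=e^{-x^2(1/2+o(1))}$, we have $x^d\,\mathbb P(\mathcal L)=o(\Pi)$. Off $\mathcal L$, every set $\{F\ge a+z\}$ with $z\ge-c_1x^2$ lies inside $\mathcal A$.

Always $F(\hat u+y)\ge M-\kappa x^2y^\top\mathbf Vy/2$. So on $\{M\ge a\}\setminus\mathcal L$, the set $\{F\ge a-1\}$ contains an ellipsoid, which gives $N(-1)\ge c\det(I+\mathbf V)^{-1/2}$. Let $\mathcal G=\{D\le\delta\}\setminus\mathcal L$. By (20) and $N\le Cx^d$,
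$$\mathbb P(M\ge a,\ \mathcal G^c)=o(\Pi),\qquad\mathbb E[N(z);\mathcal G^c]=o(\Pi).\tag{21}$$

On $\mathcal G$, a nonempty set $\{F\ge a+z\}$ is convex. Its boundary points lie at distance $(1+O(\delta))\sqrt{2(M-a-z)}/x$ from $\hat u$. Therefore
$$N(z)=(1+O(\delta))\,(M-a-z)_+^{d/2}\quad\text{on }\mathcal G,\ \text{ for }z\ge-c_1x^2.\tag{22}$$

*Step 4: inversion.* Put $T_n(z)=\mathbb P(M\ge a+z,\ \mathcal G)/\Pi$ and
$$\mathsf I^\alpha T(z)=\Gamma(\alpha)^{-1}\int_z^\infty(y-z)^{\alpha-1}T(y)\,dy .$$
By (19), (21) and (22), $\mathsf I^{d/2}T_n(z)\to e^{-z}$ for every $z$. Also $T_n(z+1)\le2\mathbb EN(z)/\Pi$. So the nonincreasing functions $T_n$ are locally bounded and have a common exponential bound at $+\infty$.

By Helly's theorem, every subsequence has a further subsequence with a pointwise limit $T$. Dominated convergence gives $\mathsf I^{d/2}T=e^{-z}$. Applying $\mathsf I^{d/2}$ again gives $\mathsf I^dT=e^{-z}$. Differentiating $d$ times shows that $T=e^{-z}$ almost everywhere, and hence everywhere by monotonicity. Thus $T_n(0)\to1$, and (21) gives the first claim.

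Finally, on $\mathcal G\cap\{M\ge a\}$, Taylor's formula at $0$ gives $a\le|\sum Y_i|^2/(2x^2(1-C\delta))$. This proves the second claim. ∎

*Proof of Theorem 3.* By a subsequence argument it suffices to treat bounded $x$ and $x\to\infty$. Take $Y=bX$ and $\rho=\rho_0$, so that $\mathcal R_n^2=2M$. By Proposition 9, $nK_\theta(b)=x^2j_*(\theta)=x^2(\frac12+o(1))$ uniformly in $\theta$. For bounded $x$, use the central limit theorem. For $x\to\infty$, use Proposition 11 and $\bar\chi_d(2z)\sim z^{d/2-1}e^{-z}/\Gamma(d/2)$. ∎

## 6. Empirical likelihood

*Proof of Theorem 4(a).* The first hypothesis implies Lindeberg's condition. Hence, locally uniformly in $u$,
$$\sum\log(1+u\cdot X_i/\sqrt n)=u\cdot\sum X_i/\sqrt n-|u|^2/2+o_{\mathbb P}(1).$$
By concavity, $\ell_n\Rightarrow\chi_d^2$. This settles bounded $x$, so assume $x\to\infty$.

*Truncation.* Put $Y=bX$, $a=x^2/2$ and $\xi=n\mathbb E[|Y|^2;|Y|>1/6]$. By hypothesis, $\xi\to0$. Let $B=\{i:|Y_i|>1/6\}$. Put $Y_i'=Y_i$ for $i\notin B$. For $i\in B$, draw $Y_i'$ independently from the law of $Y$ given $|Y|\le1/6$.

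The $Y_i'$ are i.i.d. and independent of $(B,Y_B)$. They satisfy the hypotheses of Proposition 11, and $n|\mathbb EY'|=O(\xi)$. Choose an admissible $\rho$ equal to $\log(1+z)$ on $[-1/2,1/2]$. Define $F$, $M$, $G$ and $j$ from the $Y_i'$.

*The exponent is universal.* For $|u|\le3$,
$$\mathbb Ee^{\rho(u\cdot Y')}=1+u\cdot\mathbb EY'=1+O(\xi/n).$$
Thus $x^2j(r\theta)\ge x^2G(1,r)=a+O(\xi)$ for $r\in[1/2,3]$. By Lemma 7 and continuity, $t(r\theta)=1$ for some such $r$, and there the inequality is an equality. So $x^2j_*(\theta)=a+o(1)$ uniformly in $\theta$.

The same argument applies at any level $x'\in[x/2,x]$, after multiplying $Y'$ by $x'/x$, which leaves $M$ unchanged. Proposition 11 gives
$$\mathbb P(M\ge x'^2/2)\sim\bar\chi_d(x'^2)\quad\text{uniformly for }x'\in[x/2,x].\tag{23}$$

*Restoring the large observations.* Let $\hat F(u)=\sum\log(1+u\cdot Y_i)$ and $\Theta=\sum_{i\in B}\log(2+6|Y_i|)$. On $|u|\le3$ we have $\hat F\le F+\Theta$, and $\hat F=F$ there if $B=\emptyset$. The variable $\Theta$ is independent of $F$. Also $\mathbb Ee^{2\Theta}\le e^{C\xi}$ and $\mathbb P(B=\emptyset)\to1$.

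By (23) and Lemma 8(b),
$$\mathbb P(\ell_n\ge x^2)\ge\mathbb P(B=\emptyset,\ M\ge a,\ \mathcal L^c)\sim\bar\chi_d(x^2).\tag{24}$$

Conversely, by concavity, $\ell_n\ge x^2$ implies either $\max_{|u|=3}F+\Theta\ge0$ or $M+\Theta\ge a$. By Lemma 8(a) and independence, the first event has probability $O(e^{-x^2})$. Also $\mathbb P(\Theta>3a/4)=O(e^{-3a/2})$. Both are $o(\bar\chi_d(x^2))$. Finally, (23) gives
$$\mathbb P(M+\Theta\ge a,\ B\ne\emptyset,\ \Theta\le3a/4)\le C\bar\chi_d(x^2)\,\mathbb E[e^\Theta;B\ne\emptyset]=o(\bar\chi_d(x^2)).$$
What remains is contained in $\{M\ge a\}$, and (23) completes the upper bound.

For the special cases, note that $\xi\le Cnb^p\,\mathbb E|X|^p$ and $nb^p=x^pn^{1-p/2}$. For bounded $X$, $\xi$ is eventually zero. ∎

The event in (24) carries asymptotically all of the rejection probability. By the last claim of Proposition 11, a fraction $1-o(1)$ of the rejections therefore have $|\sum X_i|\ge x\sqrt n/2$, as asserted in Section 1.3.

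*Proof of Theorem 4(b).* We hide a small atom, as in [BS]. Put
$$z=\frac6{\delta b},\qquad\pi=c_0z^{-p},\qquad\lambda=\frac{\pi z}{1-\pi},\qquad P=(1-\pi)N(\lambda,1)+\pi\,\delta_{-z}.$$
This law has mean zero, variance at least $1-\pi$, and $p$-th absolute moment at most $\mathbb E|N(\lambda,1)|^p+c_0$. For a small constant $c_0$, it belongs to $\mathcal P$ and $\lambda\le\delta b$.

We have $P^n\ge(1-\pi)^nN(\lambda,1)^n$ as measures. On $\{\sum X_i\ge\delta bn\}$, the density of the right side with respect to $N(0,1)^n$ is at least
$$\exp\big(n(-2\pi+\lambda\delta b-\lambda^2/2)\big)\ge\exp\big(n(-2\pi+\lambda\delta b/2)\big)\ge e^{n\pi}=e^{cnb^p}.$$
The reflected law handles $\{\sum X_i\le-\delta bn\}$. Average the two inequalities. ∎

## 7. Proof of Corollary 5

By Lemma 7 and Proposition 9,
$$K(b)=b^2\min_r\max_tG(t,r),\qquad(t,r)\in[1/2,3]^2 .$$
This min–max is 1-Lipschitz in $G$ for the supremum norm.

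(a) Let $q=\lfloor p\rfloor$. The Taylor remainder of order $q$ of $z\mapsto e^{t\rho_0(rz)}$ is $O(|z|^q\wedge|z|^{q+1})$. By dominated convergence, uniformly on the square,
$$G=G_0+\sum_{l=3}^qb^{l-2}G_l+o(b^{p-2}),$$
where $G_l$ is a polynomial in $t,r,\mathbb EX^3,\dots,\mathbb EX^l$.

As in Lemma 7, the min–max of the polynomial part is its value at its critical point near $(1,1)$. The Hessian of $G_0$ at $(1,1)$ has determinant $-1$. By the implicit function theorem, this value is analytic in $b$, and its Taylor coefficients are polynomials in the moments. Thus
$$K(b)=b^2/2+\sum_{l=3}^qc_lb^l+o(b^p).$$
In the stated range $nb^p=O(1)$, so (3) and Mills' ratio give (a).

(b) Let $\hat X$ have the standardized empirical law, with rate function $\hat K$. Its $p$-th absolute moment is $O_{\mathbb P}(1)$. So Theorem 1 applies to it, with an error tending to zero in probability.

For integers $3\le l<p$ we have $1<p/l\le2$. The Marcinkiewicz–Zygmund inequality, applied to the sample moments of order at most $l$, gives $\mathbb E^*\hat X^l-\mathbb EX^l=O_{\mathbb P}(n^{l/p-1})$. The first two moments agree exactly. Taylor expansion with remainder $O(|z|^p)$ gives, uniformly on the square and for $x\le x_n$,
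$$n\big|\mathbb E^*e^{t\rho_0(rb\hat X)}-\mathbb Ee^{t\rho_0(rbX)}\big|=O_{\mathbb P}\Big(nb^p+\sum_{3\le l<p}(nb^p)^{l/p}\Big)=o_{\mathbb P}(1).$$
Hence $n\hat K(b)-nK(b)\to0$ in probability, uniformly in $x$. The function $J\mapsto\log\bar\Phi(\sqrt{2J})$ is Lipschitz on $[1/4,\infty)$, so (3) gives (b). ∎
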